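# A short proof of Vitagliano's theorem on the $L_\infty$-algebra of a distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitagliano attached to a pre-multicontact distribution an explicit $L_\infty$-algebra. It resolves the Lie algebra of infinitesimal symmetries modulo characteristic ones. We give a short proof of this theorem from Cartan's formulas, including the higher Jacobi identities. The key point is that every Hamiltonian vector field of a homogeneous form preserves the tautological form. The curvature of the distribution never enters, so the original hypotheses of nonzero curvature and constant characteristic rank can be dropped.

## 1. The theorem

Let $M$ be a smooth manifold and $C\subset TM$ a subbundle of codimension $n\ge1$. Put $N=TM/C$, and write $\overline X\in\Gamma(N)$ for the class of a vector field $X$. Set
$$
\mathfrak X_C=\{X:\ [X,\Gamma(C)]\subset\Gamma(C)\},\qquad
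\Gamma_{\rm Ham}(N)=\{\overline X:\ X\in\mathfrak X_C\}.
$$
The subspace $\mathfrak X_C\cap\Gamma(C)$ is an ideal of the Lie algebra $\mathfrak X_C$, so the quotient $\Gamma_{\rm Ham}(N)$ is a Lie algebra.

Let $C^0\subset T^*M$ be the annihilator of $C$, and let $\pi:\widetilde M\to M$ be the line bundle $\wedge^nC^0$ with its zero section removed. It carries the tautological $n$-form $\theta$, given by $\theta_\alpha=\pi^*\alpha$. Put $\omega=d\theta$. Let $m_t(\alpha)=t\alpha$ be the dilations of $\widetilde M$, and let $\Delta$ be the Euler vector field.

A form $\mu$ on $\widetilde M$ is *homogeneous* if $m_t^*\mu=t\mu$ for all $t>0$, or equivalently if $L_\Delta\mu=\mu$. Write $\Omega^k_\circ$ for the space of homogeneous $k$-forms, which is zero for $k<0$. (This is the definition in [V]. The local description given there corresponds to requiring $m_t^*\mu=t\mu$ for all $t\ne0$. Everything below holds verbatim with either convention.)

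A *field of* $\mu\in\Omega_\circ^{n-1}$ is a vector field $Y$ on $\widetilde M$ that projects to a vector field on $M$ and satisfies
$$
i_Y\omega=-d\mu .
$$
Define $\mathfrak g=\bigoplus_{k\ge0}\mathfrak g_k$ by
$$
\mathfrak g_0=\{\mu\in\Omega_\circ^{n-1}:\ \mu\text{ has a field}\},\qquad
\mathfrak g_k=\Omega_\circ^{n-1-k}\quad(k\ge1).
$$
Let $\lambda_1=d$ in positive degrees and $\lambda_1=0$ on $\mathfrak g_0$. For $\ell\ge2$, let $\lambda_\ell$ vanish whenever an argument has positive degree. If $\mu_1,\dots,\mu_\ell\in\mathfrak g_0$ have fields $Y_1,\dots,Y_\ell$, put
$$
\lambda_\ell(\mu_1,\dots,\mu_\ell)=-(-1)^\ell\, i_{Y_1}\cdots i_{Y_\ell}\,\omega. \tag{1}
$$

Recall that graded skew-symmetric multilinear operations $\lambda_\ell$ of degree $\ell-2$ form an *$L_\infty$-algebra* if, for every $\ell\ge1$,
$$
\sum_{\substack{r+s=\ell\\ r\ge1,\ s\ge0}}(-1)^{rs}\sum_\sigma\chi(\sigma)\,
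\lambda_{s+1}\big(\lambda_r(\mu_{\sigma(1)},\dots,\mu_{\sigma(r)}),\mu_{\sigma(r+1)},\dots,\mu_{\sigma(\ell)}\big)=0. \tag{2}
$$
Here $\sigma$ runs over the $(r,s)$-unshuffles and $\chi(\sigma)$ is the skew Koszul sign. When all arguments have degree $0$, it is the sign of $\sigma$.

**Theorem.** *Let $C\subset TM$ be any subbundle of codimension $n\ge1$.*

*(a) The operations $\lambda_\ell$ are well defined and make $\mathfrak g$ an $L_\infty$-algebra.*

*(b) The rule $\varepsilon(\mu)=\overline{\pi_*Y}$, where $Y$ is any field of $\mu$, defines an exact sequence*
$$
0\to\mathfrak g_{n-1}\xrightarrow{d}\cdots\xrightarrow{d}\mathfrak g_0\xrightarrow{\varepsilon}\Gamma_{\rm Ham}(N)\to0,
$$
*and $\varepsilon\lambda_2(\mu_1,\mu_2)=[\varepsilon\mu_1,\varepsilon\mu_2]$. Thus $\varepsilon$, extended by zero in positive degrees, is a strict $L_\infty$-quasi-isomorphism $\mathfrak g\to\Gamma_{\rm Ham}(N)$.*

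## 2. Previous work and what is new

The *curvature* of $C$ is the tensor $R(X,Z)=\overline{[X,Z]}$, for $X,Z\in\Gamma(C)$. Its kernel $D\subset C$ is the *characteristic distribution*. Vitagliano proved the Theorem when $D$ has constant rank and $R\neq0$ [V, Theorem 29, Propositions 23, 24 and 30, Remark 31]. His argument has four stages.

1. He computes $\ker\omega$, using $D$-flat sections, to show that $\omega$ is pre-multisymplectic.
2. He classifies the projectable vector fields preserving $\omega$ [V, Proposition 19]. This uses natural lifts to $\wedge^nT^*M$, an expression for $\omega$ in adapted coordinates, and an argument by contradiction from $R\ne0$. The classification is false when $R=0$.
3. He computes the homology of $\mathfrak g$, using stage 2.
4. He quotes the $L_\infty$-algebra of a pre-multisymplectic manifold from Rogers [R] and Zambon [Z], and uses stage 2 to show that its brackets restrict to $\mathfrak g$.

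Later work gives other routes to parts of the theorem. Das [Da] extends the Rogers–Zambon construction to a class of structures that includes closed forms on the gauge algebroid of a line bundle. Through the dictionary in [V, Appendix A], this gives a version of (a) with no hypothesis on $R$. It uses Lie algebroid calculus and does not by itself give (b).

De León, Izquierdo-López and Rivas [LIR, §3] work with a globally defined $n$-form $\Theta$ and lift its conformal symmetries to the multisymplectization. When $C=\ker\Theta$, they compare the resulting Lie algebra with Vitagliano's algebra [LIR, Theorem 3.18, Remarks 3.19–3.20].

**What is new** is a complete proof of (a) and (b), for every distribution, that removes stages 1 and 2 and quotes none of these theorems. There is no need to classify the fields preserving $\omega$. Differentiating Euler's formula shows that the fields which actually occur preserve $\theta$, and that condition is a pointwise linear equation in one unknown. Its solution gives both the homology of $\mathfrak g$ and the homogeneity of the brackets.

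The individual identities have precedents.

- The homotopy $i_\Delta$, and formula (6) below in the case $i_\Delta\mu=0$, are in [V].
- The link between scale invariance and preservation of $\theta$ is classical for symplectizations. For multiphase spaces it appears in [FPR].
- The computation in Step 1 is the vector field case of one in [LIR, §3.1].
- Step 3 is a shortened form of Rogers' argument [R, Lemma 3.7, Theorem 5.2]. Two commutations replace his induction with Schouten brackets.

## 3. Proof of the Theorem

We use Cartan's formulas
$$
di_Y+i_Yd=L_Y,\qquad L_Yi_Z-i_ZL_Y=i_{[Y,Z]},\qquad i_Yi_Z=-i_Zi_Y .
$$
Homogeneous forms are preserved by $d$ and by contraction with dilation-invariant vector fields, such as $\Delta$.

A nowhere vanishing section $A$ of $\wedge^nC^0$ over an open set $U\subset M$ identifies $\pi^{-1}(U)$ with $U\times(\mathbb R\setminus\{0\})$, by $(x,p)\mapsto pA_x$. Omitting pullbacks, we have
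$$
\theta=pA,\qquad \Delta=p\,\partial_p .
$$
So $\theta$ and $\omega$ are homogeneous, $i_\Delta\theta=0$, and $i_\Delta\omega=L_\Delta\theta=\theta$.

### Step 1. Lifts preserving $\theta$

*A vector field $X$ on $M$ has a lift $Y$ to $\widetilde M$ with $L_Y\theta=0$ if and only if $X\in\mathfrak X_C$. This lift is unique and dilation-invariant.*

At each point, $A$ is the wedge product of a basis of $C^0$. Hence $i_\xi A=0$ exactly when $\xi\in C$, and the multiples of $A$ are exactly the $n$-forms killed by contraction with every vector of $C$. For $Z\in\Gamma(C)$ we have $i_ZL_XA=-i_{[X,Z]}A$. Therefore, at each $x\in U$,
$$
(L_XA)_x\in\mathbb RA_x\iff [X,Z]_x\in C_x\ \text{ for all }Z\in\Gamma(C). \tag{3}
$$

Over $U$, the lifts of $X$ are the fields $Y=X+h\Delta$, where $h$ is a function on $\pi^{-1}(U)$. They satisfy
$$
L_Y\theta=p\,(L_XA+hA).
$$
By (3), the equation $L_XA+hA=0$ has a solution $h$ exactly when $X$ preserves $C$ over $U$. Since $A$ vanishes nowhere, the solution is unique, smooth and independent of $p$. So the local lifts are dilation-invariant, and by uniqueness they glue.

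### Step 2. Euler's formula and exactness

Every homogeneous form satisfies
$$
\mu=L_\Delta\mu=i_\Delta d\mu+d\,i_\Delta\mu. \tag{4}
$$
Let $Y$ be a field of $\mu\in\mathfrak g_0$, and put $X=\pi_*Y$. Then
$$
i_\Delta d\mu=-i_\Delta i_Y\omega=i_Y\theta,\qquad\text{and locally}\quad i_Y\theta=p\,i_XA. \tag{5}
$$
So (4) becomes
$$
\mu=i_Y\theta+d\,i_\Delta\mu. \tag{6}
$$
Applying $d$ gives $d\,i_Y\theta=d\mu=-i_Y\omega$, that is,
$$
L_Y\theta=0 .
$$
By Step 1, **$Y$ is dilation-invariant and $X\in\mathfrak X_C$.**

By (5), $\mu$ determines $i_XA$, and hence $\overline X$. So $\varepsilon$ is a well-defined linear map into $\Gamma_{\rm Ham}(N)$. We check exactness at each place.

- **At $\Gamma_{\rm Ham}(N)$.** Let $X\in\mathfrak X_C$, and let $Y$ be its lift from Step 1. The form $\mu=i_Y\theta$ is homogeneous, and $d\mu=L_Y\theta-i_Y\omega=-i_Y\omega$. So $\mu\in\mathfrak g_0$ and $\varepsilon\mu=\overline X$.
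- **At $\mathfrak g_0$.** Every element of $d\mathfrak g_1$ has the field $0$, so it lies in $\mathfrak g_0$ and is killed by $\varepsilon$. Conversely, if $\varepsilon\mu=0$, then $i_Y\theta=0$ by (5). Thus $\mu=d\,i_\Delta\mu\in d\mathfrak g_1$ by (6).
- **At $\mathfrak g_k$, $k\ge1$.** If $d\mu=0$, then $\mu=d\,i_\Delta\mu\in d\mathfrak g_{k+1}$ by (4).

### Step 3. The brackets

In (1), any one contraction $i_{Y_a}$ can be moved next to $\omega$, where it gives $-d\mu_a$. So (1) is independent of the choice of $Y_a$ and linear in $\mu_a$. It is skew-symmetric because contractions anticommute. It is a homogeneous $(n+1-\ell)$-form because the $Y_a$ are dilation-invariant. For $\ell\ge3$ it therefore lies in $\mathfrak g_{\ell-2}$.

Write $i_a=i_{Y_a}$. We have $d\omega=0$ and $L_{Y_a}\omega=dL_{Y_a}\theta=0$. Commuting first $d$ and then each $L_{Y_a}$ to the right gives
$$
\begin{aligned}
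d\,i_1\cdots i_\ell\,\omega
&=\sum_a(-1)^{a-1}\,i_1\cdots i_{a-1}\,L_{Y_a}\,i_{a+1}\cdots i_\ell\,\omega\\
&=\sum_{a<b}(-1)^{a+b-1}\,i_{[Y_a,Y_b]}\,i_1\cdots\widehat{i_a}\cdots\widehat{i_b}\cdots i_\ell\,\omega .
\end{aligned} \tag{7}
$$
Hats denote omission. In the last line, $i_{[Y_a,Y_b]}$ has been moved to the front past $b-2$ contractions.

For $\ell=2$, (7) says that $[Y_1,Y_2]$ is a field of $\lambda_2(\mu_1,\mu_2)$. It projects to $[\pi_*Y_1,\pi_*Y_2]$. Hence $\lambda_2$ takes values in $\mathfrak g_0$, and $\varepsilon\lambda_2(\mu_1,\mu_2)=[\varepsilon\mu_1,\varepsilon\mu_2]$.

For $\ell\ge3$, multiplying (7) by $-(-1)^\ell$ now gives
$$
d\lambda_\ell(\mu_1,\dots,\mu_\ell)+\sum_{a<b}(-1)^{a+b-1}\lambda_{\ell-1}\big(\lambda_2(\mu_a,\mu_b),\mu_1,\dots,\widehat{\mu_a},\dots,\widehat{\mu_b},\dots,\mu_\ell\big)=0. \tag{8}
$$

It remains to verify (2). For $r\ne2$, the values of $\lambda_r$ have positive degree or lie in $d\mathfrak g_1$, and elements of $d\mathfrak g_1$ have the field $0$. In either case they are killed by every $\lambda_{s+1}$ with $s\ge1$. So only the terms of (2) with $s=0$ or $r=2$ survive.

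- For $\ell=1$, what remains is $\lambda_1\lambda_1=0$, which follows from $d^2=0$.
- For $\ell=2$, what remains is $\lambda_1\lambda_2=0$, which holds because $\lambda_2$ takes values in $\mathfrak g_0$.
- For $\ell\ge3$, all surviving terms vanish if some argument has positive degree. Otherwise they form the left side of (8), because $rs$ is even and the unshuffle beginning with $a,b$ has sign $(-1)^{a+b-1}$.

This proves (a) and (b). ∎

**Remark.** For a foliation one has locally $\theta=p\,dz^1\wedge\dots\wedge dz^n$. The field $\partial_p$ preserves $\omega$ but is not dilation-invariant, and this is the example behind the hypothesis $R\neq0$ in [V]. However, $\partial_p$ does not preserve $\theta$, so by Step 2 it is not a field of any element of $\mathfrak g_0$.

The Theorem thus covers foliations. It also covers distributions whose characteristic rank jumps, such as the Martinet distribution $\ker(dz-y^2dx)$ on $\mathbb R^3$.

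## 4. The kernel of $\omega$

The proof above does not use the other theorem proved in [V], which describes $\ker\omega$ [V, Theorem 16]. For completeness we derive it from (3) as well. The contraction below also appears in [LIR, §3.1] and [LIRRV, §2.1].

A local section $A$ of $\widetilde M$ is *$D$-flat* if $L_ZA=0$ for all $Z\in\Gamma(D)$.

**Proposition.** *Let $\alpha\in\widetilde M$ and $x=\pi(\alpha)$. Then $\pi_*$ maps $\ker\omega_\alpha$ isomorphically onto $D_x$. In particular, $\ker\omega$ has constant rank, or is zero, exactly when the same holds for $D$.*

*If $D$ has constant rank, there is a $D$-flat local section $A$ with $A_x=\alpha$, and $\ker\omega_\alpha=A_*(D_x)$ for every such section.*

*Proof.* Locally $\omega=dp\wedge A+p\,dA$. For $\xi\in T_xM$ and $h\in\mathbb R$,
$$
i_{\xi+h\Delta}\,\omega=p\,(i_\xi dA+hA)-dp\wedge i_\xi A .
$$
This vanishes exactly when
$$
\xi\in C_x\quad\text{and}\quad i_\xi dA=-hA_x. \tag{9}
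$$
Extend $\xi\in C_x$ to $X\in\Gamma(C)$. Then $i_\xi dA=(L_XA)_x$. By (3), a number $h$ satisfying (9) exists exactly when $\xi\in D_x$, and it is then unique. This proves the first assertion.

Now let $D$ have constant rank, and trivialize by a section $A$ through $\alpha$. Its image is $\{p=1\}$. By (9), $A$ is $D$-flat exactly when $h=0$ for all kernel vectors along this image, that is, when $\ker\omega$ is tangent to it. In that case $\ker\omega_\alpha=A_*(D_x)$.

It remains to find such a section. The subbundle $\ker\omega$ is involutive because $\omega$ is closed, and it does not contain $\Delta_\alpha$. In a Frobenius chart around $\alpha$, we can therefore choose a hypersurface through $\alpha$ that is a union of local leaves and is transverse to $\Delta_\alpha$. Near $\alpha$, it is the image of a $D$-flat section. ∎
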